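\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\D}{\mathcal D}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\1}{\mathbf 1}
\newcommand{\bmo}{\mathrm{BMO}_d}
\newcommand{\cmo}{\mathrm{CMO}_d}
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\mathcal G}
\newcommand{\Aw}{[w]_{A_2^d}}

\title[Summation by parts and dyadic paraproducts]{Summation by parts and the $A_2$ growth of dyadic paraproducts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
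Let $\Phi_b(Q)$ denote the worst $L^2(w)$ norm of the dyadic paraproduct $\pi_b$ among weights of dyadic $A_2$ characteristic at most $Q$. Chung recently proved two theorems that relate the growth of $\Phi_b$ to the scales occupied by the Haar coefficients of $b$ and to the nesting of their supports. We give short, self-contained proofs of both. Summation by parts takes the place of sparse domination, the two-weight testing theorem and weighted Hardy inequalities. The lower bounds come from one step weight and one pair of test functions, on which the paraproduct of an arbitrary symbol can be computed exactly. The same argument shows that the worst growth at the critical decay rate is $(Q\log Q)^{1/2}$, which Chung left open.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
The study of sharp weighted bounds began with Buckley's estimate for the maximal function \cite{Bu93}. A bound linear in the $A_2$ characteristic was found by Wittwer \cite{Wi00} for martingale transforms, and eventually by Hyt\"onen \cite{Hy12} for every Calder\'on--Zygmund operator. Since the work of Lerner \cite{Le13} and Lacey \cite{La17}, sparse operators have been the usual route to such results.

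Let $\D$ be the dyadic grid of $\R$. For $I\in\D$, with left and right halves $I_l$ and $I_r$, put $h_I=|I|^{-1/2}(\1_{I_l}-\1_{I_r})$, $f_I=\langle f,h_I\rangle$ and $\avg f_I=|I|^{-1}\int_If$. The paraproduct with symbol $b$ and the dyadic BMO norm are
\[
\pi_bf=\sum_{I\in\D}b_I\avg f_Ih_I,\qquad \|b\|_{\bmo}^2=\sup_{J\in\D}\frac1{|J|}\sum_{I\subseteq J}b_I^2 .
\]
For weights $u,v$ let $[u,v]_{A_2^d}=\sup_{I\in\D}\avg{u^{-1}}_I\avg v_I$, and let $\Aw=[w,w]_{A_2^d}$. Beznosova \cite{Be08} proved that
\begin{equation}\label{eq:bez}
\|\pi_b\|_{L^2(w)}\le C\Aw\|b\|_{\bmo}.
\end{equation}

\subsection{Growth for a fixed symbol}
Chung \cite{Ch26} asked how far \eqref{eq:bez} can be improved when $b$ is held fixed, and introduced
\[
\Phi_b(Q)=\sup_{\Aw\le Q}\|\pi_b\|_{L^2(w)},\qquad [b]_{\G_{1/2}}=\sup_{Q\ge1}Q^{-1/2}\Phi_b(Q).
\]
The class $\G_{1/2}$ consists of the symbols for which the last quantity is finite. The answers in \cite{Ch26} involve the scale tails and the square function,
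\[
b^{>K}=\sum_{|k|>K}\sum_{I\in\D_k}b_Ih_I,\qquad S_db=\Big(\sum_{I\in\D}\frac{b_I^2}{|I|}\1_I\Big)^{1/2},
\]
where $\D_k=\{I\in\D:|I|=2^{-k}\}$ is the $k$th scale. A \emph{chain} is a finite or infinite sequence $I_0\supset I_1\supset\cdots$ of dyadic intervals, each a half of the one before. We write $\cmo$ for the closure of the finite Haar sums in $\bmo$.

\subsection{Main results}
We reprove the two main theorems of \cite{Ch26}, in the following slightly stronger form. The first concerns scales.

\begin{theorem}\label{thmA}
\textup{(i)} If the nonzero Haar coefficients of $b$ lie in $L$ consecutive scales, then
\[
\|\pi_b\|_{L^2(u)\to L^2(v)}\le13\sqrt{L\,[u,v]_{A_2^d}}\;\|b\|_{\bmo}.
\]
For $Q\ge1$, the supremum of $\Phi_b(Q)/\|b\|_{\bmo}$ over these symbols is within absolute constant factors of $\sqrt{\min(L,Q)\,Q}$.

\textup{(ii)} If $\|b^{>K}\|_{\bmo}\le C_0(1+K)^{-\kappa}$ for all $K\ge0$, then for $Q\ge2$
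\begin{equation}\label{eq:rates}
\Phi_b(Q)\le C_\kappa(\|b\|_{\bmo}+C_0)\cdot
\begin{cases}Q^{1-\kappa},&0<\kappa<\frac12,\\ (Q\log Q)^{1/2},&\kappa=\frac12,\\ Q^{1/2},&\kappa>\frac12.\end{cases}
\end{equation}
For each $\kappa>0$ this order of growth is attained by a bounded $b\in\cmo$ that satisfies the hypothesis with $C_0=\sqrt2$. If $\kappa<\frac12$, this symbol has $\Phi_b(Q)\ge\frac1{\sqrt3}(Q/2)^{1-\kappa}$ for all $Q\ge2$.
\end{theorem}

In \cite[Theorem~1.1]{Ch26} the middle case of \eqref{eq:rates} reads $Q^{1/2}\log(e+Q)$. The square root of the logarithm is left open there, and is obtained only conditionally on a conjecture \cite[Remark~9.2]{Ch26}. The second theorem concerns nesting.

\begin{theorem}\label{thmB}
\textup{(i)} If $(I_k)$ is a chain and $b=\sum_kc_k|I_k|^{1/2}h_{I_k}$, then $\|S_db\|_\infty=\|c\|_{\ell^2}$ and
\[
\|\pi_b\|_{L^2(u)\to L^2(v)}\le4\,[u,v]_{A_2^d}^{1/2}\|c\|_{\ell^2},\qquad [b]_{\G_{1/2}}\ge\frac1{\sqrt3}\|c\|_{\ell^2}.
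\]

\textup{(ii)} Every symbol satisfies $\|S_db\|_\infty\le\sqrt3\,[b]_{\G_{1/2}}$. In particular, the members of $\G_{1/2}$ have bounded square functions.
\end{theorem}

The constants $4$ and $1/\sqrt3$ replace $8$ and $1/\sqrt{12}$ in \cite[Theorem~1.2]{Ch26}.

\subsection{Comparison with earlier work}
The only earlier proofs we know are those of \cite{Ch26}. Ours differ from them in three places.

First, the factor $\sqrt L$ is obtained there by constructing a sparse family and applying the two-weight testing theorem for positive dyadic operators \cite{NTV99,LSU}; see \cite{Tr12} for a short proof of that theorem. We use neither tool. We bound the local pairings of $\pi_b(u^{-1})$ with $v$ and sum by parts in the scale. Each scale then costs the norms of two martingale differences, and these norms are square summable.

Second, the chain estimate is obtained there from three applications of weighted Hardy inequalities. Here it follows by telescoping a product of two integrals.

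Third, the lower bounds in \cite{Ch26} use two families of power weights. The second family requires a rearrangement of the dyadic tree, and error estimates for the coefficients off the chain and above it. Our test functions do not see those coefficients, so one computation serves for both theorems.

Several ingredients are borrowed. The splitting \eqref{eq:split} is the weighted Haar decomposition used in \cite{NTV99,Be08}, and telescoping weighted averages along ancestors is familiar from two-weight $T1$ theorems. The Bellman function $4\sqrt{Axy}-xy$ behind Lemma~\ref{lem:local} appears in \cite[Section~5]{TTV15}; estimates of this kind go back to \cite{NTV99,Wi00}, see also \cite{VV07}. An analogue of that lemma, with $\|S_db\|_\infty$ in place of $\|b\|_{\bmo}$, occurs in the proof of \cite[Proposition~6.15]{Ch26}, where it is used to verify testing conditions. The blocks of scales and the extremal symbols in Section~\ref{sec:rates} are Chung's, as is the idea of concentrating the weight at the bottom of a chain. Finally, \eqref{eq:bez} is quoted in \cite{Ch26}; we recover it in a few lines by the method of Moraes and Pereyra \cite{MP13}, who follow Nazarov and Volberg. Beyond elementary inequalities, the only result we quote is Doob's $L^2$ maximal inequality.

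\subsection*{Organization}
Section~\ref{sec:prelim} fixes notation and splits the bilinear form of $\pi_b$. Section~\ref{sec:window} contains the window estimate and the lower bound. Theorem~\ref{thmA} is completed in Section~\ref{sec:rates}, and Theorem~\ref{thmB} in Section~\ref{sec:chains}. Section~\ref{sec:concl} comments on the scope of the method.

\section{Preliminaries}\label{sec:prelim}

Functions are real valued. Weights are positive almost everywhere, and they and their reciprocals are locally integrable. Doob's inequality states that, for any weight $\mu$, the maximal operator $F\mapsto\sup_{I\in\D}\1_I\,\mu(I)^{-1}\int_I|F|\mu$ has norm at most $2$ on $L^2(\mu)$. We also recall the standard Carleson lemma.

\begin{lemma}\label{lem:carl}
Let $\alpha_I\ge0$ satisfy $\sum_{I\subseteq J}\alpha_I\le B|J|$ for all $J\in\D$. Let $z_I\ge0$ vanish for all but finitely many $I$, and put $z^*=\sup_Iz_I\1_I$. Then $\sum_I\alpha_Iz_I\le B\int z^*$.
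\end{lemma}

\begin{proof}
For $t>0$, the maximal intervals with $z_I>t$ partition $\{z^*>t\}$. Hence $\sum_{z_I>t}\alpha_I\le B|\{z^*>t\}|$. Integrate in $t$.
\end{proof}

Together with Doob's inequality, the lemma gives
\begin{equation}\label{eq:emb}
\sum_Ib_I^2\avg F_I^2\le4\|b\|_{\bmo}^2\|F\|_{L^2}^2 .
\end{equation}
The norm of $\pi_b:L^2(u)\to L^2(v)$ is the supremum of the absolute value of
\[
\langle\pi_bf,g\rangle=\sum_Ib_I\avg f_Ig_I
\]
over bounded, compactly supported $f,g$ with
\begin{equation}\label{eq:norm}
\|f\|_{L^2(u)}=\|g\|_{L^2(v^{-1})}=1 .
\end{equation}
For $b\in\bmo$ the series converges absolutely, by \eqref{eq:emb} and Bessel's inequality. None of our upper bounds increases when coefficients of $b$ are deleted, so in proving them we assume that $b$ is a finite Haar sum. For any chain $(I_k)$, summing a geometric series gives
\begin{equation}\label{eq:chainbmo}
\Big\|\sum_kc_k|I_k|^{1/2}h_{I_k}\Big\|_{\bmo}\le\sqrt2\,\sup_k|c_k| .
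\end{equation}

Fix $u,v$ with $A=[u,v]_{A_2^d}<\infty$, and write
\[
\sigma=u^{-1},\qquad q_I=\avg\sigma_I\avg v_I\le A,\qquad \nu_I=\sqrt{\sigma(I)v(I)}=q_I^{1/2}|I| .
\]
For $f,g$ as in \eqref{eq:norm}, put
\[
x_I=\frac1{\sigma(I)}\int_If,\qquad y_I=\frac1{v(I)}\int_Ig,\qquad X_k=\sum_{I\in\D_k}x_I\1_I,\qquad Y_k=\sum_{I\in\D_k}y_I\1_I .
\]
The $X_k$ are the orthogonal projections of the unit vector $f/\sigma\in L^2(\sigma)$ onto an increasing sequence of subspaces. The same is true of $Y_k$ and $g/v\in L^2(v)$. With $\delta_k=\|X_{k+1}-X_k\|_{L^2(\sigma)}$ and $\eps_k=\|Y_{k+1}-Y_k\|_{L^2(v)}$, we therefore have
\begin{equation}\label{eq:bessel}
\|X_k\|_{L^2(\sigma)}\le1,\qquad\|Y_k\|_{L^2(v)}\le1,\qquad\sum_{k\in\Z}\delta_k^2\le1,\qquad\sum_{k\in\Z}\eps_k^2\le1 .
\end{equation}

For $I\in\D_k$ let $\rho_I=\|(Y_{k+1}-Y_k)\1_I\|_{L^2(v)}$, so that $\sum_{I\in\D_k}\rho_I^2=\eps_k^2$. Since $h_I$ is constant on the halves of $I$,
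\[
g_I=\int Y_{k+1}h_Iv=y_I\langle v,h_I\rangle+\int(Y_{k+1}-Y_k)h_Iv .
\]
The last integral has absolute value at most $\avg v_I^{1/2}\rho_I$. Also $\avg f_I=\avg\sigma_Ix_I$. Setting $\beta_I=b_I\avg\sigma_I\langle v,h_I\rangle$, we obtain
\begin{equation}\label{eq:split}
\langle\pi_bf,g\rangle=\Sigma_1+\Sigma_2,\qquad
\Sigma_1=\sum_I\beta_Ix_Iy_I,\qquad
|\Sigma_2|\le\sum_I|b_I|\avg\sigma_I\avg v_I^{1/2}|x_I|\rho_I .
\end{equation}

\section{Windows of scales}\label{sec:window}

We first bound the local sums of the $\beta_I$. No restriction on the scales is needed for this.

\begin{lemma}\label{lem:local}
For every $R\in\D$ we have $\sum_{I\subseteq R}|\beta_I|\le4\sqrt A\,\|b\|_{\bmo}\,\nu_R$.
\end{lemma}

\begin{proof}
Let $d_I=(v(I_l)-v(I_r))/v(I)$, so that $\beta_I=b_Iq_Id_I|I|^{1/2}$. By the Cauchy--Schwarz inequality it suffices to show that
\begin{equation}\label{eq:two}
\sum_{I\subseteq R}b_I^2q_I\le2\sqrt A\,\|b\|_{\bmo}^2\nu_R,\qquad\sum_{I\subseteq R}d_I^2q_I|I|\le8\sqrt A\,\nu_R .
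\end{equation}

Disjoint intervals $J\subseteq R$ with $q_J>t$ have total length at most $t^{-1/2}\sum_J\nu_J\le t^{-1/2}\nu_R$, again by Cauchy--Schwarz. Take $z_I=q_I$ when $I\subseteq R$ and $b_I\ne0$, and $z_I=0$ otherwise. Then $\int z^*\le\int_0^At^{-1/2}\nu_R\,dt=2\sqrt A\,\nu_R$, and Lemma~\ref{lem:carl} gives the first inequality.

For the second, fix $I$ and write $d=d_I$ and $s=(\sigma(I_l)-\sigma(I_r))/\sigma(I)$. On the two halves of $I$, the values of $q$ are $(1+d)(1+s)q_I$ and $(1-d)(1-s)q_I$. Hence $\theta=(\nu_{I_l}+\nu_{I_r})/\nu_I$ satisfies
\[
\theta^2=\tfrac12\Big(1+ds+\sqrt{(1-d^2)(1-s^2)}\Big)\le1-\tfrac14(d-s)^2
\]
by the arithmetic--geometric mean inequality, and so $1-\theta\ge(d-s)^2/8$. Put $\Psi(I)=4\sqrt A\,\nu_I-q_I|I|$. Since $\sqrt A\,\nu_I\ge q_I|I|$, we have $\Psi\ge0$ and
\[
\Psi(I)-\Psi(I_l)-\Psi(I_r)=4\sqrt A\,\nu_I(1-\theta)+ds\,q_I|I|\ge\Big(\frac{(d-s)^2}2+ds\Big)q_I|I|\ge\frac{d^2}2q_I|I| .
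\]
The sum of the left side over the first $N$ generations of $R$ telescopes, and is at most $\Psi(R)\le4\sqrt A\,\nu_R$. Let $N\to\infty$.
\end{proof}

A \emph{window} is a finite set $W$ of consecutive integers, and $b^W=\sum_{k\in W}\sum_{I\in\D_k}b_Ih_I$.

\begin{theorem}\label{thm:window}
Let $W_j$ be finitely many disjoint windows, let $b=\sum_jb^{W_j}$, and put $\omega_j=\|b^{W_j}\|_{\bmo}$. Then
\begin{equation}\label{eq:windows}
\|\pi_b\|_{L^2(u)\to L^2(v)}\le\sqrt A\,\Big[4\sum_j\omega_j+9\Big(\sum_j|W_j|\,\omega_j^2\Big)^{1/2}\Big].
\end{equation}
For a single window of length $L$, the right side is at most $13\sqrt{LA}\,\|b\|_{\bmo}$.
\end{theorem}

\begin{proof}
Consider first one window $W=\{m,\dots,n\}$, and use \eqref{eq:split}. Put $\Lambda_R=\sum_{I\subseteq R}\beta_I$. Then $\beta_R=\Lambda_R-\Lambda_{R_l}-\Lambda_{R_r}$, and $\Lambda_R=0$ for $R\in\D_{n+1}$. Writing $\hat R$ for the parent of $R$ and summing by parts, we get
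\begin{equation}\label{eq:abel}
\Sigma_1=\sum_{R\in\D_m}\Lambda_Rx_Ry_R+\sum_{k=m}^{n-1}\ \sum_{R\in\D_{k+1}}\Lambda_R\big[(x_R-x_{\hat R})y_R+x_{\hat R}(y_R-y_{\hat R})\big].
\end{equation}
By Lemma~\ref{lem:local}, $|\Lambda_R|\le B\,\sigma(R)^{1/2}v(R)^{1/2}$ with $B=4\sqrt A\,\|b\|_{\bmo}$. Cauchy--Schwarz on each scale and \eqref{eq:bessel} now give
\begin{align*}
|\Sigma_1|&\le B\|X_m\|_{L^2(\sigma)}\|Y_m\|_{L^2(v)}+B\sum_{k=m}^{n-1}\big(\delta_k\|Y_{k+1}\|_{L^2(v)}+\|X_k\|_{L^2(\sigma)}\eps_k\big)\\
&\le B\Big(1+\sum_{k\in W}(\delta_k+\eps_k)\Big).
\end{align*}
In the same way, since $|b_I|\le\|b\|_{\bmo}|I|^{1/2}$,
\[
|\Sigma_2|\le\sqrt A\,\|b\|_{\bmo}\sum_{k\in W}\sum_{I\in\D_k}\sigma(I)^{1/2}|x_I|\rho_I\le\sqrt A\,\|b\|_{\bmo}\sum_{k\in W}\eps_k .
\]

The numbers $\delta_k$ and $\eps_k$ do not depend on the symbol. Adding the estimates for the windows $W_j$ therefore gives
\[
|\langle\pi_bf,g\rangle|\le\sqrt A\,\sum_j\omega_j\Big(4+\sum_{k\in W_j}(4\delta_k+5\eps_k)\Big).
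\]
By \eqref{eq:bessel}, the sequence $(4\delta_k+5\eps_k)$ has $\ell^2$ norm at most $9$. As the windows are disjoint, Cauchy--Schwarz in $k$ proves \eqref{eq:windows}.
\end{proof}

The same splitting yields Beznosova's bound.

\begin{proposition}\label{prop:linear}
For $Q\ge1$ we have $\Phi_b(Q)\le20\,Q\,\|b\|_{\bmo}$.
\end{proposition}

\begin{proof}
Let $u=v=w$ and $A=\Aw\le Q$. By Doob's inequality, $F=\sigma^{1/2}\sup_k|X_k|$ and $G=w^{1/2}\sup_k|Y_k|$ have unweighted $L^2$ norms at most $2$. We have $|x_Iy_I|\le FG$ on $I$, and Lemma~\ref{lem:local} gives $\sum_{I\subseteq R}|\beta_I|\le4A\|b\|_{\bmo}|R|$. Hence $|\Sigma_1|\le16A\|b\|_{\bmo}$ by Lemma~\ref{lem:carl}. By Jensen's inequality,
\[
\avg\sigma_I\avg w_I^{1/2}|x_I|\le A\avg w_I^{-1/2}|x_I|\le A\avg{\sigma^{1/2}}_I|x_I|\le A\avg F_I .
\]
Since $\sum_I\rho_I^2\le1$, estimate \eqref{eq:emb} gives $|\Sigma_2|\le A\sum_I|b_I|\avg F_I\rho_I\le4A\|b\|_{\bmo}$.
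\end{proof}

The next proposition supplies the lower bounds in both main theorems. The coefficients of $b$ outside the chain are arbitrary.

\begin{proposition}\label{prop:lower}
Let $b$ be any symbol, let $I_0\supset\dots\supset I_n$ be a chain with $n\ge1$, and let $Q\ge\max(n,2)$. Then
\begin{equation}\label{eq:lower}
\Phi_b(Q)^2\ge\frac{3Q-n-1}9\sum_{k=0}^{n-1}\frac{b_{I_k}^2}{|I_k|}\ge\frac Q6\sum_{k=0}^{n-1}\frac{b_{I_k}^2}{|I_k|}.
\end{equation}
\end{proposition}

\begin{proof}
Put $t=3Q-n-1$. Then $t\ge2Q-1\ge3Q/2\ge3$, which gives the second inequality. Let $I_{-1}$ be the parent of $I_0$, and let $E_k=I_k\setminus I_{k+1}$ for $-1\le k<n$.

\emph{The weight.} Let $w$ be constant on each $E_k$ and on $I_n$, with
\[
w(E_k)=1,\qquad w(I_n)=t .
\]
Outside $I_{-1}$ let $w$ equal the constant $\avg w_{I_{-1}}$. For $\sigma=w^{-1}$ we have $\sigma(I_n)=|I_n|^2/t\le|I_n|^2/3$ and $\sigma(E_k)=|I_k|^2/4$. Since $\frac14+\frac1{12}=\frac13$, downward induction gives $\sigma(I_k)\le|I_k|^2/3$. Thus
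\[
\avg w_{I_k}\avg\sigma_{I_k}\le\frac{w(I_k)}3\le\frac{t+n+1}3=Q\qquad(-1\le k\le n).
\]
Outside $I_{-1}$ we have $\sigma=\avg w_{I_{-1}}^{-1}\le\avg\sigma_{I_{-1}}$, so neither average increases on passing from $I_{-1}$ to an ancestor. On every other dyadic interval $w$ is constant. Hence $\Aw\le Q$.

\emph{The test functions.} Take $g=\1_{I_n}/|I_n|$. Then $\|g\|_{L^2(\sigma)}=t^{-1/2}$, and $g_I=0$ unless $I\supsetneq I_n$. Put $c_k=b_{I_k}g_{I_k}=\pm b_{I_k}|I_k|^{-1/2}$ for $0\le k<n$, put $c_{-1}=c_n=0$, and take
\[
f=\sum_{k=-1}^{n-1}(2c_k-c_{k+1})\1_{E_k}.
\]
Downward induction gives $\avg f_{I_k}=c_k$ for $-1\le k\le n$. In particular, $f$ has mean zero on $I_{-1}$ and on all its ancestors. Therefore
\[
\langle\pi_bf,g\rangle=\sum_{k=0}^{n-1}c_k^2=\|c\|_{\ell^2}^2,\qquad\|f\|_{L^2(w)}^2=\sum_{k=-1}^{n-1}(2c_k-c_{k+1})^2\le9\|c\|_{\ell^2}^2 .
\]
It follows that $\|\pi_b\|_{L^2(w)}\ge\frac13\sqrt t\,\|c\|_{\ell^2}$.
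\end{proof}

\begin{corollary}\label{cor:sharp}
Let $W$ be a window of length $L$, and let $Q\ge1$. Then
\[
\tfrac15\sqrt{\min(L,Q)\,Q}\le\sup_{0\ne b=b^W\in\bmo}\frac{\Phi_b(Q)}{\|b\|_{\bmo}}\le20\sqrt{\min(L,Q)\,Q}.
\]
\end{corollary}

\begin{proof}
The upper bound is Theorem~\ref{thm:window} if $L\le Q$, and Proposition~\ref{prop:linear} otherwise. For $Q<2$ the lower bound holds because a single Haar function and $w=1$ give the ratio $1$. For $Q\ge2$ take $n=\min(L,\lfloor Q\rfloor)\ge\frac12\min(L,Q)$, a chain starting at the coarsest scale of $W$, and $b=\sum_{k<n}|I_k|^{1/2}h_{I_k}$. By \eqref{eq:lower} and \eqref{eq:chainbmo}, the ratio is at least $\sqrt{nQ/12}\ge\sqrt{\min(L,Q)\,Q/24}$.
\end{proof}

\section{Vanishing rates}\label{sec:rates}

\begin{theorem}\label{thm:rates}
The hypothesis of Theorem~\ref{thmA}\textup{(ii)} implies \eqref{eq:rates}.
\end{theorem}

\begin{proof}
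Choose $N$ with $2^{N-1}\le Q<2^N$. The scales $0<|k|<2^N$ split into the windows $\pm\{2^j,\dots,2^{j+1}-1\}$, $0\le j<N$. Each has length $2^j$, and the part of $b$ that it carries has $\bmo$ norm at most $\|b^{>2^j-1}\|_{\bmo}\le C_02^{-j\kappa}$. Apply Theorem~\ref{thm:window} once to this whole family and once to the window $\{0\}$. The remainder $b^{>2^N-1}$ has $\bmo$ norm at most $C_0Q^{-\kappa}$, and we apply Proposition~\ref{prop:linear} to it. Altogether,
\[
\Phi_b(Q)\le C_0Q^{1/2}\Big[\frac8{1-2^{-\kappa}}+9\Big(2\sum_{j=0}^{N-1}2^{j(1-2\kappa)}\Big)^{1/2}\Big]+13Q^{1/2}\|b\|_{\bmo}+20C_0Q^{1-\kappa}.
\]
The sum over $j$ is $O_\kappa(Q^{1-2\kappa})$ for $\kappa<\frac12$, equals $N\le2\log_2Q$ for $\kappa=\frac12$, and is $O_\kappa(1)$ for $\kappa>\frac12$.
\end{proof}

For sharpness we use the symbols of \cite[Corollary~6.5]{Ch26}.

\begin{proposition}\label{prop:example}
Let $\kappa>0$, $a_k=(1+k)^{-\kappa}$, $I_k=[0,2^{-k})$ and $b=\sum_{k\ge0}(-1)^ka_k|I_k|^{1/2}h_{I_k}$. Then $b\in\cmo$, $\|b\|_\infty\le2$, and $\|b^{>K}\|_{\bmo}\le\sqrt2(1+K)^{-\kappa}$ for $K\ge0$. For $Q\ge2$,
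\[
\Phi_b(Q)\ge\begin{cases}\frac1{\sqrt3}(Q/2)^{1-\kappa},&\kappa<\frac12,\\[2pt] (\frac16Q\log Q)^{1/2},&\kappa=\frac12,\\[2pt] (\frac16Q)^{1/2},&\kappa>\frac12.\end{cases}
\]
\end{proposition}

\begin{proof}
The tail estimate follows from \eqref{eq:chainbmo}. It implies $b\in\cmo$, because $b-b^{>K}$ is a finite Haar sum. On $I_j\setminus I_{j+1}$ we have $b=\sum_{k<j}(-1)^ka_k-(-1)^ja_j$. The alternating sum lies in $[0,1]$, so $|b|\le2$. Finally, \eqref{eq:lower} with $n=\lfloor Q\rfloor$ gives $\Phi_b(Q)^2\ge\frac Q6\sum_{k<n}a_k^2$. In the three cases this sum is at least $n^{1-2\kappa}\ge(Q/2)^{1-2\kappa}$, at least $\log(n+1)\ge\log Q$, and at least $1$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Theorem~\ref{thm:window} and Corollary~\ref{cor:sharp} give the two assertions of (i). The upper bound in (ii) is Theorem~\ref{thm:rates}, and Proposition~\ref{prop:example} provides the examples.
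\end{proof}

\section{Nesting and chains}\label{sec:chains}

On a chain we again telescope a product, this time towards the small scales.

\begin{theorem}\label{thm:chain}
If $(I_k)$ is a chain and $b=\sum_kc_k|I_k|^{1/2}h_{I_k}$, then $\|\pi_b\|_{L^2(u)\to L^2(v)}\le4\sqrt A\,\|c\|_{\ell^2}$.
\end{theorem}

\begin{proof}
We may assume that the chain is $I_0,\dots,I_n$, and we set $I_k=\emptyset$ for $k>n$. Let $E_k=I_k\setminus I_{k+1}$. For $f,g$ as in \eqref{eq:norm}, put
\[
P_k=\int_{I_k}|f|\int_{I_k}|g|,\qquad p_k=\|f\1_{E_k}\|_{L^2(u)}+\|g\1_{E_k}\|_{L^2(v^{-1})} .
\]
The $E_k$ are disjoint, so $\|p\|_{\ell^2}\le2$. By Cauchy--Schwarz, for $k\le n$,
\[
P_k-P_{k+1}\le\int_{E_k}|f|\int_{I_k}|g|+\int_{I_k}|f|\int_{E_k}|g|\le\nu_{I_k}p_k\le\sqrt A\,|I_k|\,p_k .
\]
Since $P_{n+1}=0$, summation gives $P_k\le\sqrt A\,|I_k|\sum_{j\ge0}2^{-j}p_{k+j}$. Hence
\[
|\langle\pi_bf,g\rangle|\le\sum_{k=0}^n|c_k|\frac{P_k}{|I_k|}\le\sqrt A\sum_{j\ge0}2^{-j}\sum_{k=0}^n|c_k|\,p_{k+j}\le4\sqrt A\,\|c\|_{\ell^2}.\qedhere
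\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Let $b$ be any symbol, and fix a chain $I_0\supset\dots\supset I_n$. Divide the first inequality in \eqref{eq:lower} by $Q$ and let $Q\to\infty$. This gives
\[
\sum_{k=0}^{n-1}\frac{b_{I_k}^2}{|I_k|}\le3\,[b]_{\G_{1/2}}^2 .
\]
The supremum of the left side over the chains whose intervals contain $x$ is $S_db(x)^2$, which proves (ii).

For the symbol in (i), $(S_db)^2=\sum_kc_k^2\1_{I_k}$. This is at most $\sum_kc_k^2$ everywhere and at least $\sum_{k\le j}c_k^2$ on $I_j$, so $\|S_db\|_\infty=\|c\|_{\ell^2}$. The lower bound in (i) is now a case of (ii), and the upper bound is Theorem~\ref{thm:chain}.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

Identity \eqref{eq:abel} explains the improvement at $\kappa=\frac12$. At this rate each of about $\log Q$ windows may contribute an operator of norm comparable to $Q^{1/2}$, so the triangle inequality gives only $Q^{1/2}\log Q$. Apart from boundary terms, which are summable, different windows involve different martingale differences of $f/\sigma$ and $g/v$. Their contributions therefore add in $\ell^2$.

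Our arguments cover Theorems~1.1 and~1.2 of \cite{Ch26}. We have not revisited the results there on compactness, on $A_\infty$ refinements, or on general symbols with bounded square function. In particular, we do not decide whether $[b]_{\G_{1/2}}\le C\|S_db\|_\infty$ holds for every $b$, which is \cite[Conjecture~9.1]{Ch26}. Theorem~\ref{thmA}(ii) shows that the sharp bound at the critical rate holds whatever the answer.

\begin{thebibliography}{99}

\bibitem{Be08} O.~V. Beznosova, \emph{Linear bound for the dyadic paraproduct on weighted Lebesgue space $L_2(w)$}, J. Funct. Anal. \textbf{255} (2008), 994--1007.

\bibitem{Bu93} S.~M. Buckley, \emph{Estimates for operator norms on weighted spaces and reverse Jensen inequalities}, Trans. Amer. Math. Soc. \textbf{340} (1993), 253--272.

\bibitem{Ch26} D.~Chung, \emph{Scale profile, nesting, and the $A_2$ growth of dyadic paraproducts}, preprint (2026), arXiv:2611.20497.

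\bibitem{Hy12} T.~P. Hyt\"onen, \emph{The sharp weighted bound for general Calder\'on--Zygmund operators}, Ann. of Math. (2) \textbf{175} (2012), 1473--1506.

\bibitem{La17} M.~T. Lacey, \emph{An elementary proof of the $A_2$ bound}, Israel J. Math. \textbf{217} (2017), 181--195.

\bibitem{LSU} M.~T. Lacey, E.~T. Sawyer and I.~Uriarte-Tuero, \emph{Two weight inequalities for discrete positive operators}, arXiv:0911.3437.

\bibitem{Le13} A.~K. Lerner, \emph{A simple proof of the $A_2$ conjecture}, Int. Math. Res. Not. (2013), no.~14, 3159--3170.

\bibitem{MP13} J.~C. Moraes and M.~C. Pereyra, \emph{Weighted estimates for dyadic paraproducts and $t$-Haar multipliers with complexity $(m,n)$}, Publ. Mat. \textbf{57} (2013), 265--294.

\bibitem{NTV99} F.~Nazarov, S.~Treil and A.~Volberg, \emph{The Bellman functions and two-weight inequalities for Haar multipliers}, J. Amer. Math. Soc. \textbf{12} (1999), 909--928.

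\bibitem{TTV15} C.~Thiele, S.~Treil and A.~Volberg, \emph{Weighted martingale multipliers in the non-homogeneous setting and outer measure spaces}, Adv. Math. \textbf{285} (2015), 1155--1188; arXiv:1411.5345.

\bibitem{Tr12} S.~Treil, \emph{A remark on two weight estimates for positive dyadic operators}, arXiv:1201.1455.

\bibitem{VV07} V.~Vasyunin and A.~Volberg, \emph{The Bellman functions for a certain two-weight inequality: a case study}, St. Petersburg Math. J. \textbf{18} (2007), 201--222.

\bibitem{Wi00} J.~Wittwer, \emph{A sharp estimate on the norm of the martingale transform}, Math. Res. Lett. \textbf{7} (2000), 1--12.

\end{thebibliography}

\end{document}
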